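# A sharp Thouless dichotomy for one-dimensional systems with unbounded spins and couplings of arbitrary sign

Claude

*Autonomous unpublished manuscript*

**Abstract.** Menz and Nittka considered chains of unbounded continuous spins with couplings $O(r^{-2-\alpha})$, $\alpha>0$, and obtained covariances $O(r^{-2-\tilde\alpha})$ for some $\tilde\alpha<\alpha$. We treat the critical decay $\beta r^{-2}$, where phase transitions occur. Either covariances decay at the rate of the interaction, uniformly in volume, boundary condition and external field, or their supremum at arbitrarily large distances is at least $1/(2\beta)$. In particular, the first alternative holds if $2\beta V\le1$, where $V$ bounds the single-site variances. The constant and the rate are both optimal in the Menz–Nittka class. We assume no ferromagnetism, spin-flip symmetry or translation invariance.

## 1. Setting and results

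### 1.1 The model

Let $\nu_i$, $i\in\mathbb Z$, be nonzero $\sigma$-finite measures on $\mathbb R$, and let $J_{ij}=J_{ji}\in\mathbb R$ with $J_{ii}=0$. For finite $\Lambda\subset\mathbb Z$ and $h\in\mathbb R^\Lambda$ put
$$
\mu_{\Lambda,h}(dx)\propto\exp\Big(\sum_{i<j\in\Lambda}J_{ij}x_ix_j+h\cdot x\Big)\prod_{i\in\Lambda}\nu_i(dx_i).
$$
We assume that all these measures can be normalized, and write $\mathcal G$ for the resulting family. A boundary condition only changes $h$. Thus $\mathcal G$ is closed under exponential tilts by linear functions and under conditioning on some of the spins.

The interaction, which includes the inverse temperature, is measured by
$$
J(r)=\sup_i|J_{i,i+r}|,\qquad W(n)=\sum_{r\ge1}\min(r,n)J(r),\qquad \beta=\liminf_{n\to\infty}\frac{W(n)}{\log n}.
$$
One has $\beta\le\limsup r^2J(r)$, with equality if $r^2J(r)$ converges. Correlations are measured by
$$
c(r)=\sup_{\mu\in\mathcal G}\ \sup_{|i-j|\ge r}|\operatorname{cov}_\mu(x_i,x_j)|,\qquad c_\infty=\lim_{r\to\infty}c(r),\qquad V=c(0)=\sup_{\mu,i}\operatorname{var}_\mu(x_i),
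$$
and by
$$
\chi(n)=\sup\{\operatorname{var}_\mu(u\cdot x):\ \mu\in\mathcal G,\ |u|=1,\ u\text{ supported in an interval of }n\text{ sites}\},
$$
where $|u|$ is the Euclidean norm. **Throughout we assume $\sum_rJ(r)<\infty$ and $0<V<\infty$.** For spins in $[-1,1]$ we have $V\le1$.

The *Menz–Nittka class* consists of the Hamiltonians
$$
H(x)=\sum_i\psi_i(x_i)+\tfrac12\sum_{i,j}M_{ij}x_ix_j,\qquad \psi_i=\psi_i^c+\psi_i^b,
$$
where $M$ is symmetric and, for some $L<\infty$ and $\delta>0$,
$$
(\psi_i^c)''\ge0,\qquad |\psi_i^b|+|(\psi_i^b)'|\le L,\qquad M_{ii}\ge\delta+\sum_{j\ne i}|M_{ij}|.
$$
Here $J_{ij}=-M_{ij}$ for $i\neq j$, and $\nu_i(dz)=e^{-\psi_i(z)-M_{ii}z^2/2}dz$.

### 1.2 Previous results

**Unbounded spins.** Zegarlinski [Ze] proved exponential decay for finite-range couplings. The main theorem of Menz and Nittka [MN] states that, in their class, $J(r)=O(r^{-2-\alpha})$ with $\alpha>0$ implies $c(r)=O(r^{-2-\tilde\alpha})$ for some $\tilde\alpha\in(0,\alpha)$.

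Henderson and Menz [HM] improved the exponent to $2+\alpha$ for symmetric ferromagnets in zero field, the case to which [MN] reduces the problem. For $\alpha>0$ they also proved that decay of correlations, a uniform Poincaré inequality and a uniform logarithmic Sobolev inequality are equivalent.

The steps that improve the exponent in [MN] and [HM] use the Lebowitz inequality, which does not hold for every even potential of the class. For one site it reads $\mathbb Ex^4\le3(\mathbb Ex^2)^2$, and this fails when a bounded perturbation moves most of the mass of a Gaussian close to $0$. We do not use that inequality.

**Bounded spins.** Uniqueness of the Gibbs measure when $\sum rJ(r)<\infty$ goes back to Dobrushin and Ruelle [Ru]. Berbee's general criterion [Be] gives uniqueness for $\pm1$ spins when $\beta<1/8$; see the computation in [WLCY].

**Translation-invariant Ising ferromagnets.** Let $m_+$ be the spontaneous magnetization.

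- For $J(r)\sim\beta r^{-2}$, Aizenman, Chayes, Chayes and Newman [ACCN], building on [AN], proved the prediction of Thouless [Th] that $m_+=0$ or $2\beta m_+^2\ge1$. They also obtained $r^{-2}$ decay above the critical temperature.
- Imbrie and Newman [IN] showed that order occurs for every $\beta>1/2$ if $J(1)$ is large; see also [DGT].
- Bhattacharya [Bh] recently showed that $2\beta m_+^2=1$ at criticality.
- Wang, Li, Chen and Yao [WLCY] recently proved the Thouless alternative for irregular couplings, with $\beta$ replaced by $\limsup W(n)/\log n$.

These sharp results use ferromagnetic correlation inequalities and the random-cluster representation. I know of no sharp result at the critical decay for general signs, fields and single-site measures.

### 1.3 New results

Let $\ell_i(f)$ be the Lipschitz constant of $f$ in the variable $x_i$. A *regular majorant* is a nonincreasing $w:[0,\infty)\to(0,\infty)$ with $J(r)\le w(r)$ and $\sup_rw(r)/w(2r)<\infty$. We say that *correlations decay at the rate of the interaction* if for every regular majorant $w$ there is $C$ such that
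$$
|\operatorname{cov}_\mu(f,g)|\le C\sum_{i,j}w(|i-j|)\,\ell_i(f)\,\ell_j(g)\quad\text{for all }\mu\in\mathcal G\text{ and all Lipschitz }f,g.\tag{D}
$$
In particular (D) gives $c(r)\le Cw(r)$.

A *tempered Gibbs measure* is a probability measure on $\mathbb R^{\mathbb Z}$ with $\sup_i\mathbb E|x_i|<\infty$ whose conditional law in each finite $\Lambda$, given the other spins, is $\mu_{\Lambda,h(x)}$. Here $h_k(x)=\sum_{v\notin\Lambda}J_{kv}x_v$.

**Theorem 1.**

(a) If $\beta<\infty$ and $2\beta c_\infty<1$, then $\chi(n)=o(n)$. The hypothesis holds whenever $2\beta V\le1$.

(b) If $J(r)=O(r^{-2})$, the following are equivalent:
$$
\text{(i) } 2\beta c_\infty<1;\qquad\text{(ii) }\chi(n)=o(n);\qquad\text{(iii) property (D)}.
$$
Thus either $c(r)=O(r^{-2})$ or $2\beta c_\infty\ge1$.

(c) If $\sum_rrJ(r)<\infty$, then (D) holds.

Under the equivalent conditions of (b), and in case (c), there is at most one tempered Gibbs measure.

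**Corollary 2.** In the Menz–Nittka class, $V\le V_0:=2/\delta+L^2/\delta^2$. Moreover:

(a) If $\limsup r^2J(r)\le1/(2V)$, and in particular if $\limsup r^2J(r)\le1/(2V_0)$, then (D) holds. Hence
$$|\operatorname{cov}_\mu(x_i,x_j)|\le C(1+|i-j|)^{-2}\qquad\text{for all }\mu\in\mathcal G.$$

(b) If $J(r)=o(r^{-2})$, then (D) holds with no smallness condition. For example, $J(r)=O(r^{-2}(\log r)^{-s})$ with $s>0$ gives the same bound for $c(r)$, and so does $J(r)=O(r^{-2-\alpha})$.

(c) Suppose that $J(r)=O(r^{-2})$ and the potentials are smooth. Then (i)–(iii) are equivalent to a Poincaré inequality uniform over $\mathcal G$, and to a logarithmic Sobolev inequality uniform over $\mathcal G$.

**Theorem 3 (the constant is optimal).** For every $\varepsilon>0$ there is a translation-invariant model in the Menz–Nittka class with $J(r)=\beta r^{-2}$ for $r\ge2$ and $2\beta V\le1+\varepsilon$ that has two distinct tempered Gibbs measures. For this model $1\le2\beta c_\infty\le1+\varepsilon$.

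The rate in (D) is optimal too. Take $\psi_i=0$, $J_{ij}\ge0$ and $M=\lambda I-J$ with $\lambda$ large. The Neumann series for the inverse matrix gives $\operatorname{cov}(x_i,x_j)\ge J_{ij}/\lambda^2$.

Theorem 1(a) also improves the Thouless alternative of [WLCY], replacing their $\limsup$ by a $\liminf$.

**Corollary 4.** For a translation-invariant Ising ferromagnet with $\beta<\infty$, either $m_+=0$ or $2\beta m_+^2\ge1$.

The exponent $2+\alpha$ in Corollary 2(b) is the one found in [HM]. The main new content is the range from there up to and including the critical decay, with the optimal constant. Note that $c_\infty$ is a supremum over all fields, so the alternative $2\beta c_\infty\ge1$ does not assert non-uniqueness at a prescribed field.

### 1.4 Method

Sections 3 and 4 contain the main argument. Suppose that $\chi(n)/n$ is almost constant over many scales. Then a suitable tilt of a nearly extremal measure has two equally likely phases, which can be recognized locally. If we splice two independent samples along an interval, we can recover its endpoints with probability almost $1/2$. Fano's inequality then bounds the energy of the cut from below. This is a version of the entropy–energy comparison of [Th, SS], in which the tilt replaces spin-flip symmetry.

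Section 5 passes to nonlinear observables. It uses a cluster swap of Edwards–Sokal type [ES, Sh] and a decomposition into long blocks as in [Ze, MN]. Section 6 obtains the exact rate by the block method of Dobrushin and Shlosman [DS], in a covariance form in the spirit of Föllmer [Fö].

Constants $C$ may depend on the model, but never on $\mu\in\mathcal G$.

## 2. Two replicas

Given $\mu\in\mathcal G$ on $\mathbb R^\Lambda$, let $x,y$ be independent samples and put $\xi=x-y$. Then $\mathbb E\xi_i\xi_j=2\operatorname{cov}_\mu(x_i,x_j)$. Vectors are extended by zero outside $\Lambda$, and $\|\cdot\|_p$ denotes the $L^p$ norm of a random variable.

Splitting $u$ into two halves gives $\chi(2n)\le2\chi(n)$. Hence
$$
a_k:=2^{-k}\chi(2^k)
$$
is positive and nonincreasing, with $a_0=V$. Since $\chi$ is nondecreasing, $\chi(n)=o(n)$ is equivalent to $a_k\to0$.

Let $u$ be supported in an interval of $n$ sites. The second derivative of $t\mapsto\log\mathbb Ee^{tu\cdot x}$ is the variance of $u\cdot x$ under another member of $\mathcal G$. Therefore
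$$
\mathbb Ee^{tu\cdot(x-\mathbb Ex)}\le e^{t^2\chi(n)|u|^2/2},\qquad\text{and so}\qquad\|u\cdot\xi\|_8\le C\sqrt{\chi(n)}\,|u|.\tag{1}
$$
In particular $\|\xi_i\|_8\le C$.

A pair $(i,j)\in\Lambda^2$ *crosses* a finite interval $U$ if $i\in U$ and $j\notin U$. There are at most $2\min(r,|U|)$ crossing pairs at distance $r$. For $l\ge0$ let
$$
\omega_l=\sup\Big\|\sum_{(i,j)\in\Pi}J_{ij}\xi_i\xi_j\Big\|_2 .
$$
The supremum is over $\mu\in\mathcal G$, finite intervals $U$, and sets $\Pi$ of pairs that cross $U$ and satisfy $2^l\le|i-j|<2^{l+1}$.

**Lemma 5.** We have $\omega_l\le C\sum_{2^l\le r<2^{l+1}}rJ(r)$. If $J(r)=O(r^{-2})$, then also $\omega_l\le C\sqrt{a_l}$.

*Proof.* The first bound is the triangle inequality. For the second, let $n=2^l$. We can split $\Pi$ into at most $16$ parts, each contained in a product $I\times I'$ of intervals of $n$ sites. One part contributes $\xi_I\cdot A\xi_{I'}$, where $A$ is an $n\times n$ matrix with entries $O(n^{-2})$.

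Write the singular value decomposition as $A=\sum_ms_mu_mv_m^T$. Then $\sum s_m^2\le Cn^{-2}$. Fix $\tau>0$. By (1), the terms with $s_m>\tau$ contribute at most
$$
\sum_{s_m>\tau}s_m\|u_m\cdot\xi_I\|_4\|v_m\cdot\xi_{I'}\|_4\le\frac{C\chi(n)}{\tau n^2}=\frac{Ca_l}{\tau n}.
$$
The remaining terms form a matrix of operator norm at most $\tau$. They contribute at most $\tau\big\||\xi_I||\xi_{I'}|\big\|_2\le C\tau n$. Take $\tau=\sqrt{a_l}/n$. ∎

Let $D_0,\dots,D_N$ be a partition of $\Lambda$, with empty parts allowed, and set
$$K_{bb'}=\sum_{i\in D_b,\,j\in D_{b'}}J_{ij}\xi_i\xi_j\qquad(b<b').$$
We have $x_ix_j+y_iy_j=\frac12(x_i+y_i)(x_j+y_j)+\frac12\xi_i\xi_j$. So the density of $\mu\otimes\mu$ with respect to $\bigotimes_i(\nu_i\otimes\nu_i)$ has the form
$$
\Phi(x,y)\prod_{b<b'}e^{K_{bb'}/2},\tag{2}
$$
where $\Phi$ is invariant under exchanging $x$ and $y$ on any union of parts.

Define the energy of a cut by
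$$
\mathcal E(n)=\sup\Big\{\sum_{(i,j)\text{ crosses }U}J_{ij}\operatorname{cov}_\mu(x_i,x_j):\ \mu\in\mathcal G,\ U\text{ an interval},\ |U|\le n\Big\}.
$$
Let $\mu^U$ be the law of the configuration equal to $y$ on $U$ and to $x$ elsewhere. We write $\mathrm{KL}$ for relative entropy.

**Lemma 6.** If $U$ is an interval with $|U|\le n$, then $\mathrm{KL}(\mu^U\|\mu)\le\mathcal E(n)$.

*Proof.* Use the partition $D_0=\Lambda\cap U$, $D_1=\Lambda\setminus U$, and write $K=K_{01}$. Let $\mathbb P'$ be the image of $\mathbb P=\mu\otimes\mu$ under the exchange on $U$. The exchange sends $K$ to $-K$, so $d\mathbb P'/d\mathbb P=e^{-K}$ by (2). Hence
$$\mathrm{KL}(\mathbb P'\|\mathbb P)=\mathbb E_{\mathbb P'}[-K]=\mathbb E_{\mathbb P}K\le2\mathcal E(n).$$
Both marginals of $\mathbb P'$ equal $\mu^U$. Relative entropy with respect to a product measure is at least the sum of the relative entropies of the marginals, and the claim follows. ∎

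## 3. The entropy of a cut

**Proposition 7.** For every $\eta\in(0,1)$ there is $\varepsilon>0$ with the following property. If $k\ge m\ge2$ and $a_{k-m}\le(1+\varepsilon)a_k$, then
$$
\mathcal E(2^k)\ge(1-\eta)(m-2)\log2-\log2 .
$$

*Proof.* Put $n=2^k$, $N=2^m$ and $\zeta=\eta/144$. We choose $\varepsilon\le1/2$ in Step 2.

*Step 1: the blocks agree with the whole.* Choose $\mu\in\mathcal G$ and a unit vector $u$, supported in an interval of $n$ sites, such that $\operatorname{var}_\mu(u\cdot x)\ge(1-\varepsilon)\chi(n)$. Divide the interval into consecutive blocks $B_1,\dots,B_N$ of equal length. Define
$$
Z_b=\frac N{\sqrt{\chi(n)}}\sum_{i\in B_b}u_i(x_i-\mathbb E_\mu x_i),\qquad Z=\frac1N\sum_{b=1}^NZ_b .
$$
Then $1-\varepsilon\le\mathbb E_\mu Z^2\le1$, and
$$\frac1N\sum_b\mathbb E_\mu Z_b^2\le \frac{N\chi(n/N)}{\chi(n)}=\frac{a_{k-m}}{a_k}\le1+\varepsilon .$$
Subtracting gives
$$
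\frac1N\sum_b\mathbb E_\mu(Z_b-Z)^2\le2\varepsilon.\tag{3}
$$

*Step 2: two equally likely phases.* By (1), $\mathbb E_\mu e^{tZ}\le e^{t^2/2}$, so $\mathbb E_\mu Z^4$ is bounded by an absolute constant. Since
$$\tfrac12\le\mathbb E_\mu Z^2\le(\mathbb E_\mu|Z|)^{2/3}(\mathbb E_\mu Z^4)^{1/3},$$
the mean $\mathbb E_\mu|Z|$ is bounded below by a positive absolute constant. As $Z$ is centered, for $p>0$ we have
$$\tfrac12\mathbb E_\mu|Z|=\mathbb E_\mu Z^\pm\le p+\mu(\pm Z\ge p)^{1/2}.$$
So there is an absolute $p\in(0,1)$ with $\mu(Z\ge p)\ge p$ and $\mu(Z\le-p)\ge p$.

Divide $[-p/2,p/2)$ into $q$ equal intervals. The midpoint $\theta$ of one of them satisfies $\mu(|Z-\theta|<p/(2q))\le1/q$. Let $S=1$ if $Z>\theta$ and $S=-1$ otherwise. Define $S_b$ from $Z_b$ in the same way, and let
$$\rho=N^{-1}\#\{b:S_b\ne S\}.$$
If $S_b\ne S$, then $|Z_b-Z|\ge|Z-\theta|$. By (3),
$$
\mathbb E_\mu\rho\le1/q+8q^2\varepsilon/p^2 .
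$$

Let $\mu_t\propto e^{tZ}\mu$, which belongs to $\mathcal G$, and let $T=(2/p)\log(1/p)$. Then
$$
\mathbb E_\mu[e^{TZ};S=1]\ge pe^{Tp}=e^{Tp/2}\ge\mathbb E_\mu[e^{TZ};S=-1].
$$
Thus $\mu_T(S=1)\ge\frac12$, and similarly $\mu_{-T}(S=1)\le\frac12$. By continuity there is $t\in[-T,T]$ such that $\hat\mu:=\mu_t$ satisfies $\hat\mu(S=1)=\frac12$.

The density $d\hat\mu/d\mu$ has $L^2(\mu)$ norm at most $e^{T^2}$, because $\mathbb E_\mu e^{2tZ}\le e^{2T^2}$ and $\mathbb E_\mu e^{tZ}\ge1$. Since $0\le\rho\le1$, we get $\mathbb E_{\hat\mu}\rho\le e^{T^2}(\mathbb E_\mu\rho)^{1/2}$. Choose first $q$ and then $\varepsilon$, depending only on $\eta$, so that
$$\mathbb E_{\hat\mu}\rho\le\zeta .$$

*Step 3: recovering a cut.* Let $\mathcal A$ be the set of integer pairs $(a,a')$ with $1\le a\le N/4$ and $3N/4\le a'<N$. Thus $|\mathcal A|=(N/4)^2$. Put $U_{a,a'}=\bigcup_{a<b\le a'}B_b$.

For $s=\pm1$, the *pattern* $(a,a',s)$ is the word in $\{\pm1\}^N$ equal to $s$ on $(a,a']$ and to $-s$ elsewhere. Let $\Omega_{a,a'}$ be the set of configurations $z$ for which the word $(S_b(z))_b$ has a unique nearest pattern in Hamming distance, and this pattern has endpoints $(a,a')$. These sets are disjoint. We claim that
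$$
\frac1{|\mathcal A|}\sum_{(a,a')\in\mathcal A}\hat\mu^{U_{a,a'}}(\Omega_{a,a'})\ge\frac{1-\eta}2.\tag{4}
$$

Take $x,y$ with law $\hat\mu$ and $(a,a')$ uniform in $\mathcal A$, all independent. Let $z$ equal $y$ on $U_{a,a'}$ and $x$ elsewhere. The set of faulty blocks
$$F=\{b:S_b(x)\ne S(x)\text{ or }S_b(y)\ne S(y)\}$$
satisfies $\mathbb E|F|\le2\zeta N$.

Call an interval $[c,d]\subset[0,N]$ with integer endpoints $c<d$ *dense* if $|F\cap(c,d]|\ge(d-c)/2$. Call an integer *bad* if it is an endpoint of a dense interval. Take a minimal family of dense intervals covering all bad integers. By minimality, no point lies in three of them. So the number of bad integers is at most
$$\sum(d-c+1)\le4\sum|F\cap(c,d]|\le8|F| .$$
The ranges of $a$ and $a'$ are disjoint and have $N/4$ elements each. Hence $a$ or $a'$ is bad with probability at most $64\zeta$. Also $\mathbb P(|F|\ge N/4)\le8\zeta$. Therefore, with probability at least $\frac12-72\zeta=\frac{1-\eta}2$,
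$$
S(x)\ne S(y),\qquad|F|<N/4,\qquad\text{and neither }a\text{ nor }a'\text{ is bad}.
$$

Assume this event. Since $S_b$ depends only on the spins in $B_b$, the word $(S_b(z))_b$ agrees outside $F$ with the pattern $(a,a',S(y))$. Any other pattern differs from this one on a nonempty set $\Delta$, and is strictly farther from the word if $|F\cap\Delta|<|\Delta|/2$. There are two cases.

- If the other pattern has the opposite sign, then $\Delta\supset(N/4,3N/4]$. The inequality follows from $|F|<N/4$.
- If it has the same sign, then $\Delta$ is a disjoint union of one or two sets $(c,d]$, each with $a$ or $a'$ as an endpoint. The corresponding intervals are not dense, so the inequality holds again.

Thus $z\in\Omega_{a,a'}$, which proves (4).

*Step 4: Fano's inequality.* Apply Lemma 6 to $\hat\mu$, and use the variational formula for relative entropy with the test function $\mathbf 1_{\Omega_{a,a'}}\log|\mathcal A|$. This gives
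$$
\mathcal E(n)\ge\mathrm{KL}(\hat\mu^{U_{a,a'}}\|\hat\mu)\ge\hat\mu^{U_{a,a'}}(\Omega_{a,a'})\log|\mathcal A|-\log\big(1+|\mathcal A|\,\hat\mu(\Omega_{a,a'})\big).
$$
Average over $\mathcal A$. By concavity and disjointness, the last logarithm has average at most $\log2$. Now use (4) and $\log|\mathcal A|=2(m-2)\log2$. ∎

## 4. Decay of block variances

**Proposition 8.** If $\beta<\infty$ and $2\beta c_\infty<1$, then $a_k\to0$.

*Proof.* Counting crossing pairs gives, for every $R$,
$$\mathcal E(n)\le2V\sum_{r<R}rJ(r)+2c(R)W(n).$$
Since $W$ is nondecreasing, the $\liminf$ defining $\beta$ may be taken along powers of two. Letting $k\to\infty$ and then $R\to\infty$, we get
$$
\liminf_{k\to\infty}\frac{\mathcal E(2^k)}{k\log2}\le2\beta c_\infty.\tag{5}
$$

Choose $\eta\in(0,1)$ with $1-\eta>2\beta c_\infty$, and let $\varepsilon$ be given by Proposition 7. Suppose that $\lim a_k>0$. Then there is $k_0$ with $a_{k_0}\le(1+\varepsilon)a_k$ for all $k$. Proposition 7 with $m=k-k_0$ shows that the left side of (5) is at least $1-\eta$, a contradiction. ∎

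A second use of Proposition 7 turns convergence into a rate.

**Proposition 9.** If $J(r)=O(r^{-2})$ and $a_k\to0$, then $\omega_l\le C2^{-\gamma l}$ for some $\gamma>0$.

*Proof.* Use Lemma 5 for crossing pairs at distance less than $2^{k+1}$, and $|\operatorname{cov}|\le V$ for the others:
$$
\mathcal E(2^k)\le\sum_{l\le k}\omega_l+2^{k+1}V\sum_{r\ge2^{k+1}}J(r)\le C\Big(1+\sum_{l\le k}\sqrt{a_l}\Big).\tag{6}
$$
Let $\varepsilon$ correspond to $\eta=\frac12$ in Proposition 7, and put $\vartheta=1/(1+\varepsilon)$. For $s\ge0$ let
$$I_s=\{k:V\vartheta^{s+1}<a_k\le V\vartheta^s\}.$$
These are successive finite intervals, possibly empty, which partition the nonnegative integers. Let $m_s=|I_s|$ and $Y_s=1+\sum_{t\le s}m_t\vartheta^{t/2}$.

If $m_s\ge3$, apply Proposition 7 with $k=\max I_s$ and $m=m_s-1$. Together with (6) this gives $m_s\le C_1Y_s$. After enlarging $C_1$, the same bound holds when $m_s\le2$. Thus
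$$Y_s-Y_{s-1}\le C_1\vartheta^{s/2}Y_s .$$
For large $s$ this says $Y_s\le(1-C_1\vartheta^{s/2})^{-1}Y_{s-1}$. The product of these factors converges. So $Y_s$ is bounded, and $m_s\le C_2$ for all $s$.

If $k\in I_s$, then $k+1\le C_2(s+1)$ and $a_k\le V\vartheta^s$. Hence $a_k$ decays exponentially in $k$, and Lemma 5 finishes the proof. ∎

## 5. Nonlinear observables

Fix $\mu\in\mathcal G$, a partition $D_0,\dots,D_N$ of $\Lambda$, and $j\in D_0$. Given $(x,y)$, declare each edge $\{b,b'\}$ of the complete graph on $\{0,\dots,N\}$ *open* with probability $1-e^{-K_{bb'}^+}$, independently. Let $\mathcal C\subset\Lambda$ be the union of the parts whose indices lie in the open cluster of $0$.

**Lemma 10.** For every Lipschitz $f$,
$$
|\operatorname{cov}_\mu(f,x_j)|\le\frac12\sum_i\ell_i(f)\,\mathbb E\big[|\xi_i\xi_j|\mathbf 1_{i\in\mathcal C}\big].
$$

*Proof.* By (2), the joint density of $(x,y)$ and the edges is $\Phi$ times one factor for each edge. This factor is $e^{-|K_{bb'}|/2}$ for a closed edge and $e^{K_{bb'}/2}-e^{-|K_{bb'}|/2}$ for an open one.

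Keep the edges fixed and exchange $x$ and $y$ on $\mathcal C$, obtaining $(x',y')$. This changes $K_{bb'}$ only on edges leaving the cluster, and there it only changes the sign. Those edges are closed, so the exchange preserves the joint law. It sends $\xi_j$ to $-\xi_j$. Hence
$$\operatorname{cov}_\mu(f,x_j)=\mathbb E[f(x)\xi_j]=\tfrac12\mathbb E[(f(x)-f(x'))\xi_j].$$
Finally, $|f(x)-f(x')|\le\sum_{i\in\mathcal C}\ell_i(f)|\xi_i|$. ∎

**Lemma 11.** We have $c(1)<V$.

*Proof.* Take $D_0=\{j\}$, $D_1=\Lambda\setminus\{j\}$ and $f=x_i$ with $i\ne j$. With $\phi(t)=1-e^{-t}$, Lemma 10 gives
$$|\operatorname{cov}_\mu(x_i,x_j)|\le\tfrac12\mathbb E\big[|\xi_i\xi_j|\,\phi(|K_{01}|)\big].$$
The measure $|\xi_i\xi_j|\,d\mathbb P/(2V)$ has mass at most one. The integral of $|K_{01}|$ against it is at most $C$, by (1) and $\sum J(r)<\infty$. Since $\phi$ is increasing and concave with $\phi(0)=0$, Jensen's inequality gives $c(1)\le V\phi(C)<V$. ∎

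**Lemma 12.** Suppose that $\sum_l\omega_l<\infty$. For integers $N\ge2$ and $R=2^\kappa$ put
$$\varrho=(\log N)^{-2}+N^2\sum_{l\ge\kappa}\omega_l .$$
Then for all $\mu\in\mathcal G$, all $j\in\Lambda$ and all Lipschitz $f$,
$$
|\operatorname{cov}_\mu(f,x_j)|\le\sum_iG(i-j)\,\ell_i(f),\tag{7}
$$
where $G(z)=C(\mathbf 1_{|z|<NR}+\varrho^{3/4})$ and $C$ does not depend on $N$ or $R$.

*Proof.* Let $D_b=\{i\in\Lambda:bR\le|i-j|<(b+1)R\}$ for $0\le b<N$, and let $D_N$ be the rest of $\Lambda$. For $b<b'$, every pair in $D_b\times D_{b'}$ crosses the interval $\{i:|i-j|<(b+1)R\}$. If $b'\ge b+2$, the pair is at distance more than $R$. Thus
$$
\|K_{b,b+1}\|_2\le\sum_l\omega_l\le C,\qquad\|K_{bb'}\|_2\le\sum_{l\ge\kappa}\omega_l\quad(b'\ge b+2).
$$
The probability that some edge with $b'\ge b+2$ is open is therefore at most $N^2\sum_{l\ge\kappa}\omega_l$.

Next consider the $N$ edges $\{b,b+1\}$. By the inequalities of Chebyshev and Markov, except with probability $C(\log N)^{-2}$, at least $N/2$ of them satisfy $|K_{b,b+1}|\le\frac12\log N$. In that case the conditional probability that all $N$ are open is at most
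$$(1-N^{-1/2})^{N/2}\le e^{-\sqrt N/2}.$$

Hence $0$ is connected to $N$ with probability at most $C\varrho$. Now apply Lemma 10 together with
$$\mathbb E[|\xi_i\xi_j|\mathbf 1_{i\in\mathcal C}]\le\|\xi_i\|_8\|\xi_j\|_8\,\mathbb P(i\in\mathcal C)^{3/4}.\qquad∎$$

## 6. The exact rate

**Lemma 13.** Suppose that (7) holds throughout $\mathcal G$ for an even function $G\ge0$, and that for some $n$
$$
\frac{2W(n)}n\sum_{|z|<n}G(z)\le\frac12.\tag{8}
$$
Then (D) holds.

*Proof.* Fix $\mu=\mu_{\Lambda,h}$ and a Lipschitz function $g$. Call $e\in[0,\infty)^\Lambda$ *admissible* if
$$|\operatorname{cov}_\mu(f,g)|\le\sum_ie_i\ell_i(f)\quad\text{for all Lipschitz }f.$$
The admissible vectors form a closed convex set, which is stable under increasing coordinates. It is nonempty, because every member of $\mathcal G$ satisfies
$$
|\operatorname{cov}(f,g)|=\tfrac12\big|\mathbb E(f(x)-f(y))(g(x)-g(y))\big|\le V\sum_i\ell_i(f)\sum_j\ell_j(g).\tag{9}
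$$

*Updating one block.* For $B\subset\Lambda$, let $P_Bf$ be the integral of $f$ over $x_B$ against $\mu_{B,h'}$, where $h'_k=h_k+\sum_{v\in\Lambda\setminus B}J_{kv}x_v$. This is the conditional expectation given the spins outside $B$.

Changing $x_v$, for $v\in\Lambda\setminus B$, changes both the integrand and the field. The derivative of an expectation in $h'_k$ is a covariance with $x_k$. So (7) gives
$$
\ell_v(P_Bf)\le\ell_v(f)+\sum_{i,k\in B}\ell_i(f)\,G(i-k)\,|J_{kv}| .
$$
Write $\operatorname{cov}_\mu(f,g)=\mathbb E_\mu\operatorname{cov}_{\mu_{B,h'}}(f,g)+\operatorname{cov}_\mu(P_Bf,g)$, and bound the first term by (9). It follows that if $e$ is admissible, so is the vector $e^B$ defined by $e_i^B=e_i$ for $i\notin B$ and
$$
e_i^B=V\sum_{j\in B}\ell_j(g)+\sum_{k\in B}\sum_{v\in\Lambda\setminus B}G(i-k)|J_{kv}|\,e_v\qquad(i\in B).
$$

*Averaging over blocks.* Below, $I$ ranges over intervals of $n$ sites. Put
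$$
d_i=V\sum_{|j-i|<n}\ell_j(g),\qquad Q(z)=\frac1n\sum_{I:\,0\in I,\ z\notin I}\ \sum_{k\in I}G(k)J(|z-k|),
$$
and $(Q_\Lambda e)_i=\sum_{v\in\Lambda}Q(v-i)e_v$. Translating each $I$ to $[1,n]$ and using (8), we find
$$
\sum_zQ(z)=\frac1n\sum_{i,k=1}^nG(i-k)\sum_{v\notin[1,n]}J(|v-k|)\le\frac12 .
$$
Average $e^{I\cap\Lambda}$ over the intervals $I$ that meet $\Lambda$, and let $m$ be their number. Each site of $\Lambda$ lies in exactly $n$ of them. Therefore the map
$$e\mapsto\Big(1-\frac nm\Big)e+\frac nm\,(d+Q_\Lambda e)$$
preserves admissibility. It is a contraction in the supremum norm, so its fixed point $\sum_{s\ge0}Q_\Lambda^sd$ is admissible. With $\Gamma=\sum_{s\ge0}Q^{*s}$ we obtain
$$
|\operatorname{cov}_\mu(f,g)|\le\sum_{i,v}\ell_i(f)\,\Gamma(v-i)\,d_v.\tag{10}
$$

*Bounding $\Gamma$.* Let $w$ be a regular majorant. There is $p$ such that $w(r/s)\le Cs^pw(r)$ for all $s\ge1$. Also $w(|z'|)\le Cw(|z|)$ whenever $|z-z'|<n$, with $C$ depending on the fixed $n$. Hence $Q(z)\le Cw(|z|)$.

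Among $s$ steps that sum to $z$, one has length at least $|z|/s$. Thus
$$
Q^{*s}(z)\le s\,2^{1-s}\sup_{|z'|\ge|z|/s}Q(z')\le Cs^{p+1}2^{-s}w(|z|)\qquad(s\ge1).
$$
Summing over $s$ gives $\Gamma(z)\le Cw(|z|)$. Inserting this in (10) proves (D). ∎

### Proof of Theorem 1

**(a)** The first assertion is Proposition 8. The second follows from $c_\infty\le c(1)<V$, which is Lemma 11.

**(b)** Here $\beta<\infty$, so (i) implies (ii) by (a). Property (iii) gives $c_\infty=0$, and hence (i).

Assume (ii), and let $\gamma$ be given by Proposition 9. In Lemma 12, let $R$ be the least power of two with $R\ge N^{3/\gamma}$, and put $n=N^2R$. Then $\varrho\le C(\log N)^{-2}$ and $W(n)\le C\log n\le C'\log N$. The left side of (8) is at most
$$
CW(n)\Big(\frac{NR}n+\varrho^{3/4}\Big)\le C\log N\,\Big(\frac1N+(\log N)^{-3/2}\Big).
$$
This tends to zero as $N\to\infty$, so Lemma 13 gives (iii).

**(c)** Now $W$ is bounded, and $\sum\omega_l<\infty$ by the first bound of Lemma 5. With $G$ from Lemma 12, the left side of (8) is at most $C(NR/n+\varrho^{3/4})$. Choose $N$, then $R$, then $n$ large, and apply Lemma 13.

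**Uniqueness.** In both cases $\sum_{r'\ge r}J(r')\le C/r$. So (D) holds with $w(r)=C/(1+r)$. Let $f$ be a bounded local Lipschitz function, and let $\Lambda_n=[-n,n]$ with $n$ large. Differentiating along the segment from $0$ to $h$ gives
$$
|\mu_{\Lambda_n,h}(f)-\mu_{\Lambda_n,0}(f)|\le C_f\sum_{|k|\le n}\frac{|h_k|}{1+|k|}.
$$
Under a tempered Gibbs measure $\pi$ we have $\mathbb E_\pi|h_k(x)|\le C_\pi/(n+1-|k|)$. Hence
$$|\pi(f)-\mu_{\Lambda_n,0}(f)|=O(n^{-1}\log n).$$
This determines $\pi$. ∎

## 7. Proofs of the remaining results

### Proof of Corollary 2

Fix $\mu\in\mathcal G$, and let $H$ be its finite-volume Hamiltonian, including the field. Choose $i$ maximizing $s^2=\operatorname{var}_\mu(x_i)$, and write $\bar x_i=\mathbb Ex_i$. By convexity,
$$(x_i-\bar x_i)\big((\psi_i^c)'(x_i)-(\psi_i^c)'(\bar x_i)\big)\ge0 .$$
So $(x_i-\bar x_i)\partial_iH$ is the sum of a nonnegative function and an integrable one. Since $e^{-H}$ has Gaussian decay, we may integrate by parts:
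$$
1=\mathbb E[(x_i-\bar x_i)\partial_iH]\ge\sum_{j\in\Lambda}M_{ij}\operatorname{cov}(x_i,x_j)-Ls\ge\delta s^2-Ls\ge\frac\delta2s^2-\frac{L^2}{2\delta}.
$$
Thus $V\le V_0$. Parts (a) and (b) now follow from Theorem 1 and $\beta\le\limsup r^2J(r)$.

For (c) we use [Me, Theorem 1.7] in dimension one. It concerns the Menz–Nittka class with smooth potentials. It states that if $|M_{ij}|$ and all finite-volume covariances are bounded by $C|i-j|^{-1-\alpha}$ for some $\alpha>0$, then the finite-volume measures satisfy a logarithmic Sobolev inequality. The constant depends only on the constants in these hypotheses and in the definition of the class.

Under (iii) this theorem applies with $\alpha=1$. It applies uniformly in the field, which can be absorbed in $\psi_i^c$. A uniform logarithmic Sobolev inequality implies a uniform Poincaré inequality. Applied to linear functions, the latter gives $\sup_n\chi(n)<\infty$, and hence (ii). ∎

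### Proof of Theorem 3

Fix $\beta>\frac12$ with $2\beta<1+\varepsilon$. By [IN], reproved in [DGT], there is $J(1)>0$ such that the Ising ferromagnet with $J_{ij}=J(|i-j|)$ and $J(r)=\beta r^{-2}$ for $r\ge2$ has $m_+>0$. The parameter called $\beta$ in [DGT] is our $2\beta$. We transfer this order to continuous spins by a Hubbard–Stratonovich transformation.

*The model.* Let $\Sigma=2\sum_rJ(r)$ and $\lambda>\Sigma+1$. Put
$$
M_{ii}=\lambda-1,\qquad M_{ij}=-J_{ij}\ \ (i\ne j),\qquad\psi_i(z)=\psi(z)=\tfrac12z^2-\log\cosh(\lambda z).
$$
The matrix $M$ is strictly diagonally dominant. We have $\psi''\ge-\lambda^2$ everywhere, and $\psi''\ge\frac12$ outside some interval $[-R,R]$.

Choose a smooth, even, compactly supported $\varphi\le\frac12$ with $\varphi=-\lambda^2$ on $[-R,R]$ and $\int\varphi=0$. Then $\psi^b(z)=\int_0^z\int_0^t\varphi(s)\,ds\,dt$ is bounded with bounded derivative, and $\psi-\psi^b$ is convex. So the model is in the Menz–Nittka class.

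*The variance.* Let $A=\lambda I-J_\Lambda$, where $J_\Lambda=(J_{ij})_{i,j\in\Lambda}$. Then $\mu_{\Lambda,h}$ is the $x$-marginal of the weight
$$\exp\big(-\tfrac12x\cdot Ax+(\lambda\sigma+h)\cdot x\big),\qquad\sigma\in\{\pm1\}^\Lambda .$$
Completing the square gives
$$
x=A^{-1}(\lambda\sigma+h)+X,\tag{11}
$$
where $X\sim N(0,A^{-1})$ is independent of $\sigma$. The law of $\sigma$ is the Ising model with pair couplings $\lambda^2(A^{-1})_{ij}$ and field $\lambda A^{-1}h$.

By the Neumann series, $\lambda A^{-1}\ge I+J_\Lambda/\lambda$ entrywise, and the row sums of $A^{-1}$ are at most $1/(\lambda-\Sigma)$. So (11) gives
$$
V\le\frac{\lambda^2}{(\lambda-\Sigma)^2}+\frac1{\lambda-\Sigma}.
$$
Fix $\lambda$ so large that $2\beta V\le1+\varepsilon$.

*Two Gibbs measures.* Take $\Lambda_n=[-n,n]$ with all outside spins equal to $1$, so that $h_k=\sum_{v\notin\Lambda_n}J_{kv}\in[0,\Sigma]$. The couplings and fields of $\sigma$ dominate those of the original Ising model with plus boundary condition. By Griffiths' inequalities, $\mathbb E\sigma_k\ge m_+$ for all $k\in\Lambda_n$. By (11), $\mathbb Ex_0\ge m_+$, and $\mathbb Ex_i^2$ is bounded uniformly in $i$ and $n$.

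Along a subsequence these measures converge weakly to a measure $\pi$ on $\mathbb R^{\mathbb Z}$. It has bounded second moments and $\mathbb E_\pi x_0\ge m_+$. For each fixed finite $B$, the measure $\mu_{B,h}$ depends continuously on $h$. The series $\sum_{v\notin B}J_{kv}x_v$ converge in $L^1$, uniformly in $n$. So the conditional laws pass to the limit, and $\pi$ is a tempered Gibbs measure.

The image of $\pi$ under $x\mapsto-x$ is a different tempered Gibbs measure. Theorem 1 now forces $2\beta c_\infty\ge1$, and $c_\infty\le V$ gives the upper bound. ∎

### Proof of Corollary 4

Besides the classical inequalities, we use two published results.

- In a finite Ising ferromagnet with an arbitrary external field, $\operatorname{cov}(\sigma_i,\sigma_j)$ is at most the zero-field expectation of $\sigma_i\sigma_j$ [DSS].
- For summable, irreducible, translation-invariant ferromagnetic couplings on $\mathbb Z$, the free Ising state is the average of the plus and minus states [Ra].

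The first result, with the FKG and Griffiths inequalities, gives $0\le\operatorname{cov}_\mu(\sigma_i,\sigma_j)\le\langle\sigma_i\sigma_j\rangle^+$ for all $\mu\in\mathcal G$. The plus state is mixing, so $c_\infty\le m_+^2$. If $2\beta m_+^2<1$, Theorem 1(a) therefore gives $\chi(n)=o(n)$.

We may assume $J\not\equiv0$. Let $d$ be the greatest common divisor of $\{r:J(r)>0\}$. The chain splits into $d$ independent irreducible chains. By the second result and Griffiths' inequality, $\langle\sigma_i\sigma_j\rangle^{\rm free}\ge m_+^2$ for $i,j\in d\mathbb Z$. The free state is a limit of members of $\mathcal G$ and has mean zero. Hence $\chi(dn)\ge nm_+^2$ for all $n$, and so $m_+=0$. ∎
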